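\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[margin=20mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\setlist[enumerate]{label=(\alph*)}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}_i}
\newcommand{\NH}{\mathrm{NH}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\SStd}{SStd}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\inv}{inv}

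\title{A short proof of the classification of simple modules\\ of cyclotomic quiver Hecke algebras of type A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent Abstract: We give a short proof of Kerschl's classification of the graded simple modules of cyclotomic quiver Hecke algebras of type A, including his formula for the inner products attached to decomposition paths. The inner products are read off from the dominance order, without diagram calculations. The classification uses neither Ariki's categorification theorem nor a count of the simple modules.

\section{Introduction}

The quiver Hecke algebras of Khovanov and Lauda \cite{KL} and Rouquier \cite{Ro} categorify one half of a quantum group. In type A, their cyclotomic quotients $\mathscr R_n^\Lambda$ include the Ariki--Koike algebras \cite{BK}, whose simple modules were counted by Ariki and Mathas \cite{AM} and classified by Ariki \cite{Ar1}. For each value of a parameter $\theta$, Webster \cite{We2} realised $\mathscr R_n^\Lambda$ inside a quasi-hereditary algebra $\A_n$, the diagrammatic Cherednik algebra. By his work and Bowman's \cite{Bo}, every $\theta$ provides a graded cellular basis of $\mathscr R_n^\Lambda$. This gives a cell module $S_\theta^\lambda$ with a bilinear form for every multipartition $\lambda$. The non-zero quotients $D_\theta^\lambda=S_\theta^\lambda/\Rad S_\theta^\lambda$ are, up to shift, all the graded simple modules.

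Kerschl \cite{Ke} determined which quotients are non-zero. His answer involves the set $\mathscr U^\ell(\theta)$ of Uglov multipartitions and the decomposition paths built from Jacon's staggered sequences \cite{Ja2}. Each path $\bd$ gives two standard tableaux $\ft_\bd$ and $\ft_\bd^\diamond$, and so two basis vectors of $S_\theta^\lambda$.

\begin{maintheorem}[Kerschl]
Let $\lambda$ be an $\ell$-multipartition of $n$. Over any field, and for any $\theta$, the following are equivalent:
\begin{enumerate}
\item $D_\theta^\lambda\neq0$;
\item $\lambda\in\mathscr U^\ell(\theta)$;
\item $\lambda$ has a decomposition path, and $\langle c_{\ft_\bd},c_{\ft_\bd^\diamond}\rangle=\pm1$ for every decomposition path $\bd$ for $\lambda$.
\end{enumerate}
\end{maintheorem}

In \cite{Ke}, where the existence of a path in (c) is implicit, the inner product is evaluated by a long straightening of diagrams. The implication (a)$\Rightarrow$(b) is then obtained from the Ariki--Mathas count and the crystal theory of Fock spaces. Bowman \cite[Theorem B]{Bo} has a shorter proof of (a)$\Leftrightarrow$(b), which does not give (c). It relies on Jacon's canonical basic sets \cite{Ja1}, and through them on Ariki's categorification theorem and Uglov's canonical bases.

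We avoid both the straightening and these deep results by working in $\A_n$ throughout. Suppose that $\mu$ arises from $\lambda$ by removing a staggered sequence of $m$ boxes of residue $i$. Consider the weight consisting of $\mu$ and $m$ strings of residue $i$ far to the right. It occurs in the cell module of $\A_n$ labelled by $\lambda$, and in no less dominant one. So the form on this weight space is non-degenerate over every field. Its highest and lowest graded pieces are lines, which must therefore pair to $\pm1$. These pairings multiply along a path, giving (c). For (a)$\Leftrightarrow$(b) we compare the simple $\A_n$-modules with one explicit basis of the Grothendieck group.

Apart from standard facts on cellular and nil-Hecke algebras, we quote only Webster's two basis theorems and a combinatorial theorem of Jacon. All three are also used, in some form, in \cite{Ke}. Jacon's theorem serves only to show that an Uglov multipartition has at least one decomposition path.

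Several of the ideas have antecedents. Jacon \cite[\S10.1]{Ja2} and Kerschl used the extremality of staggered sequences for well-separated $\theta$. Kerschl also showed that the resulting triangularity can fail for general $\theta$ when a whole path is taken at once. The point here is that it always holds one step at a time. Lemma~\ref{L:restriction} adapts a standard argument of Kleshchev, Grojnowski and Vazirani; see \cite[Chapter 5]{Kl} and \cite[\S3.2]{KL}. Theorem~\ref{T:branching} is a form of the branching rule that Losev \cite{Lo} proved for highest weight categorifications. Our proof of it uses the cup vectors of \cite{FK} and a version of the uniqueness of perfect bases \cite{BeKa}; compare \cite{Ar2} and \cite[Proposition 1.14]{DVV}.

Section~\ref{S:algebra} recalls the algebra $\A_n$ and its cell modules. Section~\ref{S:paths} defines decomposition paths and proves the dominance lemma. Section~\ref{S:classification} proves the classification, and Section~\ref{S:inner} computes the inner products.

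\section{Diagrammatic Cherednik algebra}\label{S:algebra}

This section fixes notation and states the results of Webster that we need. We work with finite dimensional right modules over a field $K$.

\subsection{Multipartitions}

Let $I=\Z/e\Z$, where $e\geq2$ or $e=0$. Fix $\kappa\in I^\ell$ and integers $\theta_1,\dots,\theta_\ell$ that are pairwise incongruent modulo $\ell$. We number them so that $\theta_\ell$ is the largest. A box $\alpha=(r,c,l)$, in row $r$ and column $c$ of component $l$, has \emph{residue} $c-r+\kappa_l\in I$ and \emph{coordinate}
\[
x_\alpha=\theta_l+(r-c)\ell+(r+c)\varepsilon,
\]
where $\varepsilon$ is a positive infinitesimal. Distinct boxes have distinct coordinates, and ``left'' and ``right'' refer to these. We identify a multipartition with its set of boxes.

For a finite set of boxes $\xi$, let $N_j(\xi,x)$ be the number of its boxes of residue $j$ with coordinate less than $x$. For sets of equal size, the \emph{dominance order} is defined by
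\[
\xi\trianglelefteq\zeta\iff N_j(\xi,x)\leq N_j(\zeta,x)\text{ for all $j$ and $x$}.
\]
Let $\mathcal B^i(\lambda)$ be the set of $i$-boxes that are addable or removable for a multipartition $\lambda$. The neighbours of an $i$-box have residue $i\pm1\neq i$. Hence
\begin{equation}\label{E:family}
\text{adding or removing $i$-boxes does not change the set $\mathcal B^i(\lambda)$.}
\end{equation}

\subsection{Diagrams}

A \emph{weight} of size $n$, called a loading in \cite{We1,We2}, is a set of $n$ real numbers in general position, each labelled by a residue. We regard a set of boxes as a weight by means of coordinates and residues. A \emph{diagram} from $\xi$ to $\zeta$ has $n$ solid strings, possibly dotted, running downwards from the points of $\xi$ to equally labelled points of $\zeta$. Each solid string has a ghost $\ell$ units to its left, and there is a vertical red $\kappa_l$-string at each $\theta_l$.

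The algebra $\A_n$ is spanned by isotopy classes of diagrams, with $ab$ obtained by stacking $a$ on top of $b$. Its local relations are those of \cite[Definition 4.2]{We2}. They let dots and strings pass through crossings and let double crossings be pulled apart, with the following exceptions.
\begin{itemize}
\item Solid strings of the same residue satisfy the nil-Hecke relations.
\item A double crossing of a solid $(i+1)$-string with a ghost $i$-string is a difference of two dots. A double crossing of a solid $i$-string with a red $i$-string is a dot.
\item Moving a crossing of two solid $i$-strings past a ghost $(i-1)$-string or a red $i$-string adds $\pm$ the diagram with that crossing resolved. So does moving the crossing of their ghosts past a solid $(i+1)$-string.
\end{itemize}
In addition, a diagram is zero if, at some height, a non-empty group of solid strings lies to the left of all red strings and more than $\ell$ to the left of all other solid strings. Dots have degree $2$, and crossings of solid strings of equal residue have degree $-2$. The crossings in the second item have degree $1$, and all others have degree $0$. Turning diagrams upside down is an anti-involution $*$.

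Crossings of a ghost with a ghost or a red string play no part in the relations, and we ignore them. We identify weights that are joined by a diagram with no other crossings, and write $1_\xi$ for the vertical diagram on $\xi$. A diagram is \emph{reduced} if it has no dots and no two strings cross twice. Reduced diagrams inducing the same bijection $\xi\to\zeta$ have the same degree. Numbering points from left to right turns bijections into permutations, which we compare in the Bruhat order.

\begin{Theorem}[{\cite[Proposition 2.7 and Theorem 2.8]{We1}}]\label{T:span}
Choose a reduced diagram $D_w$ for each label-preserving bijection $w:\xi\to\zeta$. The following hold over $\Z$.
\begin{enumerate}
\item $1_\xi\A_n1_\zeta$ is spanned by the elements $fD_w$, where $f$ is a monomial in the dots on $1_\xi$.
\item If $D$ is another reduced diagram for $w$, then $D-D_w$ is a linear combination of elements $fD_u$ with $u<w$.
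\end{enumerate}
\end{Theorem}

Part (b) is the usual consequence of (a) and Webster's polynomial representation, taken before the vanishing relation is imposed. There a reduced diagram for $w$ acts as $g_ww+\sum_{u<w}g_uu$, with rational functions as coefficients, and $g_w\neq0$ depends only on $w$. Expand $D-D_w$ by (a) and compare the coefficients of a maximal $u$ that occurs.

Write $\xi i$ for the weight obtained from $\xi$ by adding a point labelled $i$, more than $\ell$ to the right of $\xi$ and of all the $\theta_l$. Repeating this gives $\xi i^m$, whose last $m$ points form its \emph{tail}. Since $e\neq1$, an $i$-string does not interact with ghost $i$-strings. So the diagrams on the tail form the nil-Hecke algebra $\NH_m$. Placing them far to the right of diagrams in $\A_{n-m}$ gives a non-unital homomorphism $\A_{n-m}\otimes\NH_m\to\A_n$.

Let $w:\zeta\to\xi i^m$ be a label-preserving bijection and let $B$ be the preimage of the tail. Take a reduced diagram $D$ from $\zeta$ to $(\zeta\setminus B)i^m$ that keeps $\zeta\setminus B$ vertical and sends $B$ to the tail as $w$ does. Take a reduced diagram $a$ for the restriction of $w$ to $\zeta\setminus B$. No pair of strings crosses in both $D$ and $a\otimes1$, so
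\begin{equation}\label{E:factor}
D\,(a\otimes1)\text{ is a reduced diagram for $w$.}
\end{equation}

\subsection{Cell modules}

Let $\SStd(\lambda,\xi)$ be the set of label-preserving bijections $T:\lambda\to\xi$ such that
\[
T(1,1,l)>\theta_l,\qquad T(r,c,l)>T(r-1,c,l)+\ell,\qquad T(r,c,l)>T(r,c-1,l)-\ell,
\]
whenever these boxes lie in $\lambda$. Choose a reduced diagram $C_T$ for each such \emph{semistandard tableau}.

\begin{Theorem}[{\cite[Theorem 4.11]{We2}; see also \cite{Bo}}]\label{T:cell}
Over any field and for any such choice, the elements $C_S^*C_T$, for semistandard tableaux $S$ and $T$ of the same shape, form a graded cellular basis of $\A_n$ with respect to the dominance order.
\end{Theorem}

\begin{Lemma}\label{L:weights}
Let $\lambda$ be a multipartition.
\begin{enumerate}
\item If $\xi$ is a set of boxes and $\SStd(\lambda,\xi)\neq\emptyset$, then $\xi\trianglelefteq\lambda$. The only element of $\SStd(\lambda,\lambda)$ is the identity.
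\item An element of $\SStd(\lambda,\xi i^m)$ amounts to a set $B$ of $m$ removable $i$-boxes of $\lambda$, a bijection from $B$ to the tail, and an element of $\SStd(\lambda\setminus B,\xi)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Coordinates of boxes lie in $\Z+\varepsilon\Z_{\geq2}$. So in (a) the three inequalities give $T(\alpha)\geq x_\alpha$ for all $\alpha=(r,c,l)$, by induction on $r+c$. Both claims follow. In (b), the box sent to the last point must be removable, and its own inequalities then hold automatically. Now iterate, using \eqref{E:family}.
\end{proof}

Theorem~\ref{T:cell}, Lemma~\ref{L:weights}(a) and the theory of cellular algebras \cite{GL,HM} give the following.
\begin{enumerate}[label=(C\arabic*)]
\item The cell module $\Delta(\lambda)$ is the quotient of $1_\lambda\A_n$ by $\sum_{\nu\rhd\lambda}1_\lambda\A_n1_\nu\A_n$. The image $v_\lambda$ of $1_\lambda$ spans $\Delta(\lambda)1_\lambda$. The weight space $\Delta(\lambda)1_\xi$ has basis $\{v_\lambda C_T\mid T\in\SStd(\lambda,\xi)\}$.
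\item The form on $\Delta(\lambda)$ is given by $v_\lambda ab^*=\langle v_\lambda a,v_\lambda b\rangle v_\lambda$, for $a,b\in1_\lambda\A_n$. It is symmetric of degree $0$, and $\langle xa,y\rangle=\langle x,ya^*\rangle$. In particular, distinct weight spaces are orthogonal.
\item The modules $L(\lambda)=\Delta(\lambda)/\Rad\Delta(\lambda)$ are absolutely simple and form a complete irredundant list of the simple modules. The composition factors of $\Rad\Delta(\lambda)$ are of the form $L(\nu)$ with $\nu\lhd\lambda$.
\item If $D$ and $D'$ are diagrams with top $\lambda$, then $\langle v_\lambda D,v_\lambda D'\rangle$ is the image in $K$ of an integer that does not depend on $K$.
\end{enumerate}
For (C4), note that over $\Z$ each graded piece of $1_\lambda\A_n1_\lambda$ is finitely generated, by Theorem~\ref{T:span}. The cellular basis elements span it modulo every prime, and so they span it.

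The weights $\emptyset i_1\cdots i_n$ are the labellings of the boxes of $\omega=(\emptyset,\dots,\emptyset,(1^n))$. Semistandard tableaux of these weights are just standard tableaux. If $E_\omega$ is the sum of their idempotents, then $E_\omega\A_nE_\omega\cong\mathscr R_n^\Lambda$ for $\Lambda=\sum_l\Lambda_{\kappa_l}$, by \cite{We2,Bo}. The modules in the Main Theorem are
\[
S_\theta^\lambda=\Delta(\lambda)E_\omega\qquad\text{and}\qquad D_\theta^\lambda=L(\lambda)E_\omega,
\]
and $S_\theta^\lambda$ has basis $c_\ft=v_\lambda C_\ft$, for $\ft$ standard of shape $\lambda$. Kerschl allows fewer weights than we do. This replaces $\A_n$ by an idempotent subalgebra and changes neither $S_\theta^\lambda$ nor its form.

\section{Decomposition paths}\label{S:paths}

Here we define the objects in parts (b) and (c) of the Main Theorem, and prove the one property of staggered sequences that we use.

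\subsection{Uglov multipartitions and decomposition tableaux}

The \emph{$i$-signature} of $\lambda$ lists $\mathcal B^i(\lambda)$ from left to right, with $A$ for an addable box and $R$ for a removable one. Repeatedly pair an $R$ with an $A$ that immediately follows it, ignoring letters already paired. The unpaired letters then read $A\cdots AR\cdots R$. The unpaired $R$'s are the \emph{normal} $i$-boxes, and the leftmost of them is \emph{good}.

Let $k_i(\lambda)$ be the number of normal $i$-boxes, and let $\lambda^\flat$ be the result of removing them all. (The residue $i$ will be clear from the context.) Removing the good box does not change the pairing, so $\lambda^\flat$ is reached by $k_i(\lambda)$ removals of good boxes.

\begin{Definition}
A multipartition is \emph{Uglov} if it can be reduced to $\emptyset$ by successively removing good boxes. If the $i$-signature of $\lambda$ ends in $R$, then its maximal final run of $R$'s is the \emph{staggered sequence} of $\lambda$ of residue $i$. A \emph{decomposition path} $\bd=\bs_1\cdots\bs_p$ for $\lambda$ is a reduction of $\lambda$ to $\emptyset$ by successively removing staggered sequences $\bs_1,\dots,\bs_p$.
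\end{Definition}

\begin{Theorem}[{\cite[Theorem 5.1.1]{Ja2}}]\label{T:Jacon}
A multipartition is Uglov if and only if it has a decomposition path.
\end{Theorem}

Jacon works with transposed diagrams and integer charges. To translate, choose $h_l\equiv-\kappa_l\pmod e$ with $0\leq\theta_l-\ell h_l<e\ell$. Then $\mathcal B^i(\lambda)$ is ordered first by $r-c+h_l$ and then by a fixed order on the components. The case $e=0$ follows by taking $e$ large.

Given $\bd$, put $m_j=|\bs_j|$. Place the largest $m_1$ of the numbers $1,\dots,n$ in $\bs_1$, the next $m_2$ in $\bs_2$, and so on. Making the entries of every $\bs_j$ increase from left to right gives the standard tableau $\ft_\bd$. Making them decrease gives $\ft_\bd^\diamond$.

\subsection{The dominance lemma}

\begin{Lemma}\label{L:dominance}
Let $\bs$ be a staggered sequence of $\lambda$, of residue $i$ and length $m$, and put $\mu=\lambda\setminus\bs$. Let $B$ be a set of $m$ removable $i$-boxes of a multipartition $\nu$. If $\nu\trianglelefteq\lambda$ and $\mu\trianglelefteq\nu\setminus B$, then $\nu=\lambda$ and $B=\bs$.
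\end{Lemma}

\begin{proof}
Let $x_0$ be the coordinate of the leftmost box of $\bs$. Call a box \emph{late} if it has residue $i$ and coordinate at least $x_0$. If $j\neq i$ or $x\leq x_0$, then
\[
N_j(\nu,x)\leq N_j(\lambda,x)=N_j(\mu,x)\leq N_j(\nu\setminus B,x)\leq N_j(\nu,x).
\]
So equality holds throughout, and $\nu$, $\lambda$ and $\nu\setminus B$ differ only in late boxes.

A box of $\nu\setminus\lambda$ is therefore late. Its predecessors in its row and column lie in $\nu$ and do not have residue $i$, so they lie in $\lambda$. Thus it is a late addable box of $\lambda$. There is no such box, so $\nu=\lambda$. Finally, $B$ consists of $m$ late removable boxes of $\lambda$, so $B=\bs$.
\end{proof}

\section{Classification}\label{S:classification}

This section proves the Main Theorem, given the following result. Its proof, in Section~\ref{S:inner}, uses nothing from this section.

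\begin{Theorem}\label{T:inner}
If $\bd$ is a decomposition path for $\lambda$, then $\langle c_{\ft_\bd},c_{\ft_\bd^\diamond}\rangle=\pm1$, whichever reduced diagrams are used to define the basis.
\end{Theorem}

\subsection{Restriction of simple modules}

For an $\A_n$-module $M$, put $\E M=\bigoplus_\xi M1_{\xi i}$. This is an exact functor to $\A_{n-1}$-modules, and $\E^kM$ is a module for $\A_{n-k}\otimes\NH_k$. The dots act nilpotently, because $\A_n$ is graded and finite dimensional. Recall that $\NH_k$ has a unique simple module $Y_k$ with nilpotent dots, and that $\dim Y_k=k!$; see \cite[\S2.2]{KL}.

\begin{Lemma}\label{L:restriction}
Let $L$ be a simple $\A_n$-module and let $k$ be maximal with $\E^kL\neq0$. Then $\E^kL\cong L'\otimes Y_k$ for a simple $\A_{n-k}$-module $L'$. The pair $(k,L')$ determines $L$. Moreover, $LE_\omega\neq0$ if and only if $L'E_\omega\neq0$.
\end{Lemma}

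\begin{proof}
Let $M$ be any module with $\E^{k+1}M=0$, and let $U$ be an $\A_{n-k}\otimes\NH_k$-submodule of $\E^kM$. Apply Theorem~\ref{T:span}(a) to the mirror images of the diagrams \eqref{E:factor}. This shows that, for every weight $\zeta$,
\begin{equation}\label{E:shuffle}
U\A_n1_\zeta=\sum_{B,D}U1_{(\zeta\setminus B)i^k}\,D^*.
\end{equation}
Here $B$ runs over the sets of $k$ points of $\zeta$ labelled $i$, and $D$ moves $B$ to the tail as in \eqref{E:factor}.

Suppose that $\zeta=\xi i^k$. If $B$ is not the tail of $\zeta$, then $\zeta\setminus B$ has the form $\xi'i$, so the summand lies in $(\E^{k+1}M)D^*=0$. If $B$ is the tail, then $D\in1\otimes\NH_k$. Hence
\[
\E^k(U\A_n)=U.
\]
When $M=L$, every non-zero $U$ generates $L$. So $\E^kL$ is simple, and has the stated form.

Next let $L_1$ and $L_2$ give the same pair $(k,L')$. Take $M=L_1\oplus L_2$, and let $U$ be the graph of an isomorphism $\E^kL_1\to\E^kL_2$. Then $U\A_n$ is a proper submodule of $M$ that projects onto both summands. Therefore $L_1\cong L_2$.

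Finally, take $U=\E^kL$ and $\zeta=\emptyset i_1\cdots i_n$ in \eqref{E:shuffle}. Each $\zeta\setminus B$ has the form $\emptyset j_1\cdots j_{n-k}$, so $LE_\omega\neq0$ implies $L'E_\omega\neq0$. The converse holds because $L'E_\omega\otimes Y_k\subseteq LE_\omega$.
\end{proof}

\subsection{Branching and classification}

Let $G$ be the direct sum over $n$ of the Grothendieck groups of ungraded $\A_n$-modules. It has basis $[\Delta(\lambda)]$, and by Lemma~\ref{L:weights}(a) its elements are determined by their weight multiplicities. So Lemma~\ref{L:weights}(b) gives
\begin{equation}\label{E:Fock}
\E[\Delta(\lambda)]=\sum_\rho[\Delta(\lambda\setminus\rho)],
\end{equation}
where $\rho$ runs over the removable $i$-boxes of $\lambda$.

\begin{Theorem}\label{T:branching}
If $k=k_i(\lambda)$, then $\E^{k+1}L(\lambda)=0$ and $\E^kL(\lambda)\cong L(\lambda^\flat)\otimes Y_k$.
\end{Theorem}

\begin{proof}
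Call a basis $(b_\lambda)$ of $G$ \emph{perfect} if
\begin{itemize}
\item $b_\lambda-[\Delta(\lambda)]$ is a combination of the $[\Delta(\nu)]$ with $\nu\lhd\lambda$, and
\item there is an injective map $\lambda\mapsto(k(\lambda),\hat\lambda)$ such that $\E^{k(\lambda)}b_\lambda=k(\lambda)!\,b_{\hat\lambda}$ and $\E^{k(\lambda)+1}b_\lambda=0$.
\end{itemize}
The basis $[L(\lambda)]$ is perfect, by (C3) and Lemma~\ref{L:restriction}. It suffices to find a perfect basis with map $\lambda\mapsto(k_i(\lambda),\lambda^\flat)$, and to show that all perfect bases have the same map.

For a set $J$ of pairs in the $i$-signature of $\lambda$, obtain $\lambda_J$ by changing each pair in $J$ from $RA$ to $AR$. This moves boxes to the right, so $\lambda_J\lhd\lambda$ if $J\neq\emptyset$. Put
\[
b_\lambda=\sum_J(-1)^{|J|}[\Delta(\lambda_J)].
\]
Written in terms of signatures, $b_\lambda$ is the tensor product of the unpaired letters and one factor $RA-AR$ for each pair. By \eqref{E:family} and \eqref{E:Fock}, $\E$ changes one $R$ into an $A$ in all possible ways. It kills $RA-AR$, so in effect it acts only on the normal boxes. Thus $\E^kb_\lambda=k!\,b_{\lambda^\flat}$ and $\E^{k+1}b_\lambda=0$ for $k=k_i(\lambda)$. We recover $\lambda$ by filling the last $k$ unpaired addable $i$-boxes of $\lambda^\flat$. So this basis is perfect.

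Now let $(b_\lambda)$ and $(b'_\lambda)$ be any two perfect bases, with maps $(k(\lambda),\hat\lambda)$ and $(k'(\lambda),\hat\lambda')$. Write $b'_\lambda=\sum_{\nu\trianglelefteq\lambda}a_\nu b_\nu$, where $a_\lambda=1$. Let $h$ be the largest value of $k(\nu)$ with $a_\nu\neq0$. Then $\E^{h+1}b'_\lambda=0$ and
\[
\E^hb'_\lambda=h!\sum_{k(\nu)=h}a_\nu b_{\hat\nu}.
\]
The $\hat\nu$ in this sum are distinct, so the sum is non-zero. Hence $k'(\lambda)=h\geq k(\lambda)$, and equality holds by symmetry. The display now shows that $b_{\hat\lambda}$ occurs in $b'_{\hat\lambda'}$, so $\hat\lambda\trianglelefteq\hat\lambda'$. By symmetry again, $\hat\lambda=\hat\lambda'$.
\end{proof}

\begin{Corollary}\label{C:classification}
$D_\theta^\lambda\neq0$ if and only if $\lambda$ is Uglov.
\end{Corollary}

\begin{proof}
By Lemma~\ref{L:restriction} and Theorem~\ref{T:branching}, for every $i$ we have $D_\theta^\lambda\neq0$ if and only if $D_\theta^{\lambda^\flat}\neq0$. We use induction on $n$, the case $n=0$ being clear.

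If $D_\theta^\lambda\neq0$, then $\E L(\lambda)\neq0$ for some $i$, so $k_i(\lambda)>0$. By induction $\lambda^\flat$ is Uglov, and hence so is $\lambda$. Conversely, let $\rho$ be a good $i$-box with $\lambda\setminus\rho$ Uglov. Then $D_\theta^{\lambda\setminus\rho}\neq0$ by induction. Since $(\lambda\setminus\rho)^\flat=\lambda^\flat$, it follows that $D_\theta^\lambda\neq0$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Corollary~\ref{C:classification} is the equivalence of (a) and (b). Theorems~\ref{T:Jacon} and~\ref{T:inner} show that (b) implies (c). If (c) holds, then the form on $S_\theta^\lambda$ is non-zero, which is (a).
\end{proof}

\section{Inner products}\label{S:inner}

It remains to prove Theorem~\ref{T:inner}. We treat a single staggered sequence first and then follow the path.

\subsection{One staggered sequence}

Let $\bs=(s_1,\dots,s_m)$ be a staggered sequence of $\lambda$ of residue $i$, listed from left to right, and put $\mu=\lambda\setminus\bs$. For $\sigma\in\mathfrak S_m$, take a reduced diagram $D_\sigma$ from $\lambda$ to $\mu i^m$ that keeps $\mu$ vertical and sends $s_a$ to the $\sigma(a)$-th point of the tail. These diagrams have the same crossings, except for those among the $m$ moving strings. So
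\begin{equation}\label{E:degree}
\deg D_\sigma=\deg D_1-2\inv(\sigma),
\end{equation}
where $\inv$ counts inversions. Put $z_\sigma=v_\lambda D_\sigma$, and let $w_0$ be the longest element of $\mathfrak S_m$.

\begin{Proposition}\label{P:step}
\leavevmode
\begin{enumerate}
\item If $\xi\rhd\mu$ is a set of boxes, then $\Delta(\lambda)1_{\xi i^m}=0$. Consequently, for each $\sigma$ there is an $\A_{n-m}$-homomorphism $\phi_\sigma:\Delta(\mu)\to\E^m\Delta(\lambda)$ with $\phi_\sigma(v_\mu a)=z_\sigma(a\otimes1)$.
\item $\langle z_1,z_{w_0}\rangle=\pm1$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Suppose that $\nu\trianglelefteq\lambda$, $\xi\trianglerighteq\mu$ and $T\in\SStd(\nu,\xi i^m)$. Let $B$ be the preimage of the tail under $T$. Lemma~\ref{L:weights} gives $\mu\trianglelefteq\xi\trianglelefteq\nu\setminus B$. By Lemma~\ref{L:dominance}, $\nu=\lambda$, $B=\bs$ and $\xi=\mu$. This proves the first claim in (a), and the second follows from (C1).

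It also shows that the $z_\sigma$ form a basis of $W=\Delta(\lambda)1_{\mu i^m}$, and that the weight $\mu i^m$ occurs in no $\Delta(\nu)$ with $\nu\lhd\lambda$. By (C3), this weight does not occur in $\Rad\Delta(\lambda)$. So the form is non-degenerate on $W$.

The form has degree $0$, so it pairs the highest graded piece of $W$ perfectly with the lowest. By \eqref{E:degree}, these pieces are $Kz_1$ and $Kz_{w_0}$. Thus $\langle z_1,z_{w_0}\rangle\neq0$ over every field. By (C4), it is the image of an integer divisible by no prime, which is $\pm1$.
\end{proof}

\subsection{Computing inner products}

Fix a decomposition path $\bd=\bs_1\cdots\bs_p$ for $\lambda$. Use the notation above for $\bs=\bs_1$, and let $\bd'=\bs_2\cdots\bs_p$ be the remaining path for $\mu$.

Consider the bijections $u:\lambda\to\{1,\dots,n\}$ with the same residue sequence as $\ft_\bd$. For each of them, define a reduced diagram $A_u$ by repeated use of \eqref{E:factor}. First move the strings with the largest $m_1$ entries to the right, then those with the next $m_2$, and so on. (Compare Construction~A of \cite{Ke}.) Call $u$ \emph{adapted} if $u(\bs_j)=\ft_\bd(\bs_j)$ for all $j$. Both $\ft_\bd$ and $\ft_\bd^\diamond$ are adapted.

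\begin{Lemma}\label{L:choice}
If $w$ is adapted and $C$ is any reduced diagram for $w$, then $v_\lambda C=v_\lambda A_w$.
\end{Lemma}

\begin{proof}
Dots kill $v_\lambda$, since $\Delta(\lambda)1_\lambda$ is concentrated in degree $0$. By Theorem~\ref{T:span}(b), $v_\lambda C-v_\lambda A_w$ is therefore a combination of vectors $v_\lambda A_u$ with $u<w$ and $\deg A_u=\deg A_w$. No such $u$ is adapted, because \eqref{E:degree} would then give $\deg A_u-\deg A_w=2(\inv w-\inv u)>0$. So it is enough to show that $v_\lambda A_u=0$ whenever $u\leq w$ is not adapted. We use induction on $p$; there is no such $u$ when $p=0$.

The relation $u\leq w$ means that, for all $q$ and $x$, the set $u^{-1}\{1,\dots,q\}$ has at least as many boxes to the left of $x$ as $w^{-1}\{1,\dots,q\}$. Let $B=u^{-1}\{n-m+1,\dots,n\}$. Both $B$ and $\bs$ consist of $i$-boxes, so taking $q=n-m$ gives $\lambda\setminus B\trianglerighteq\mu$.

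If $B\neq\bs$, then $v_\lambda A_u=0$ by Proposition~\ref{P:step}(a), because $A_u$ factors through the weight $(\lambda\setminus B)i^m$. If $B=\bs$, then $v_\lambda A_u=\phi_\sigma(v_\mu A_{u|_\mu})$ for some $\sigma$. Here $u|_\mu\leq w|_\mu$, and $u|_\mu$ is not adapted to $\bd'$, so this vector is zero by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:inner}]
We use induction on $p$, the case $p=0$ being trivial. Put $a=A_{\ft_{\bd'}}$ and $b=A_{\ft_{\bd'}^\diamond}$. By Lemma~\ref{L:choice}, $c_{\ft_\bd}=z_1(a\otimes1)$ and $c_{\ft_\bd^\diamond}=z_{w_0}(b\otimes1)$. By (C2) and Proposition~\ref{P:step}(a),
\[
\langle c_{\ft_\bd},c_{\ft_\bd^\diamond}\rangle
=\langle z_1(ab^*\otimes1),z_{w_0}\rangle
=\langle\phi_1(v_\mu ab^*),z_{w_0}\rangle
=\langle v_\mu a,v_\mu b\rangle\,\langle z_1,z_{w_0}\rangle.
\]
The first factor is $\pm1$ by induction, and the second is $\pm1$ by Proposition~\ref{P:step}(b).
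\end{proof}

\begin{Remark}
The last display holds with any $z_\sigma$ and $z_\tau$ in place of $z_1$ and $z_{w_0}$. So the Gram matrix of the adapted tableaux is a Kronecker product of unimodular matrices. This recovers Kerschl's lower bound $\prod_j[m_j]^!_t$ for the graded dimension of the corresponding weight space of $D_\theta^\lambda$.
\end{Remark}

\end{document}
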